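# Power-law bounds at the band edge of icosahedral and labyrinth tight-binding Hamiltonians

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The unusual electronic transport in quasicrystals is commonly attributed to critical wave functions, which are neither exponentially localised nor extended. The usual testing ground for this idea is one electron hopping between the vertices of a quasiperiodic tiling,

$$H=\sum_{x\ne y}|x\rangle t_{xy}\langle y|+\sum_x|x\rangle V_x\langle x| .\tag{1}$$

For Sturmian chains of bounded type, solutions obey power-law bounds [1, 2], and such bounds imply the spreading of wave packets [3]. The proofs rely on transfer matrices. One-dimensional methods also reach product tilings such as the labyrinth, but only if the hopping parameters factorise [4–6].

Much less is known otherwise. Sutherland [7] and Repetowicz, Grimm and Schreiber [8] constructed exact multifractal states on the Penrose tiling by tuning the Hamiltonian to the state. Kalugin and Katz [9] proposed that ground states of untuned planar models have a similar form, and numerical evidence supports this [9–11]. In their review, Grimm and Schreiber [12] single out three dimensions as the least understood case. There, the numerical data for the icosahedral Ammann-Kramer-Neri (AKN) tiling [13, 14] are inconclusive. We know of no published proof that excludes exponential localisation of the ground state of this model.

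Here, we give such a proof. It covers the plain hopping model on the AKN tiling. More generally, it covers every Hamiltonian (1) on that tiling whose parameters follow a local rule with full icosahedral symmetry, with $t_{xy}\ge0$ and $t_{xy}>0$ along the edges. It also covers labyrinth tilings of any dimension $d$ with arbitrary positive hopping parameters. No parameter has to be small or tuned.

Let $E_0$ be the top of the spectrum. Since $E_0$ is the ground-state energy of $-H$, we call any positive solution of $H\psi=E_0\psi$ a ground state. Write $G_\varepsilon=(E_0+\varepsilon-H)^{-1}$. Our main estimate is that *there is a constant $b\ge1$ such that*

$$G_\varepsilon(x,y)\ge\varepsilon\qquad\text{for }\varepsilon=R^{-b},\quad R\ge2,\quad |x-y|\le R. \tag{2}$$

It has three consequences, with positive constants $a,c,C$. First, *every ground state satisfies*

$$R^{-2b}\le\psi(x)/\psi(y)\le R^{2b}\qquad\text{for }R\ge2,\quad|x-y|\le R. \tag{3}$$

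Second, *the integrated density of states (IDOS) satisfies, for small $\varepsilon$,*

$$\varepsilon^{C}\le 1-N(E_0-\varepsilon)\le\varepsilon^{c}. \tag{4}$$

Third, *a wave packet started at any vertex $x$ spreads at a power-law rate. For all large $T$,*

$$P_T(x,y):=\frac1T\int_0^\infty e^{-t/T}\,|\langle y|e^{-itH}|x\rangle|^2\,dt\ \ge\ T^{-3}\qquad\text{for }|x-y|\le T^{a}. \tag{5}$$

For the labyrinth we also prove the other half of criticality. *If the hopping parameters are strictly monotone in the edge length, no ground state is extended*, where extended means bounded above and below by positive constants. This does not require factorisation.

Repetitivity is often invoked against localisation [12], but by itself it does not bound the tunnelling between two copies of a patch. We use instead that flipping a worm is a reflection. A path can then be copied from one place to any other, at a bounded cost per length scale. In internal space, the copying resembles the synchronous coupling of reflected Brownian motions [15] and the reflection method for linear inequalities [16]. Local reflections were used by Barlow and Bass [17] to prove Harnack inequalities on Sierpinski carpets.

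## 2 Tilings and Their Mirrors

We begin by listing the properties that are used. Let $\mathcal L\subset\mathbb R^d\times\mathbb R^d$ be a lattice whose points $x=(x_\parallel,x_\perp)$ are determined by $x_\parallel$ and have dense internal components $x_\perp$. Distances between lattice points always refer to physical space. For a convex polytope $W$, the window, and a shift $w\in\mathbb R^d$, the vertex set is

$$\Lambda_w=\{x\in\mathcal L:\ w\in x_\perp+W\}.$$

Let $\mathcal P$ be a finite group that acts orthogonally on both spaces and preserves $\mathcal L$ and $W$. Let $\Gamma$ consist of the maps $x\mapsto gx+m$ with $g\in\mathcal P$ and $m\in\mathcal L$. These maps also act on shifts, and $\gamma\Lambda_w=\Lambda_{\gamma w}$.

A *root* is a pair $\alpha=(\alpha_\parallel,\alpha_\perp)$ of unit vectors such that the map $r_\alpha$, which reflects the two spaces along these vectors, belongs to $\mathcal P$. A *mirror* is an element $s(x)=r_\alpha x+m$ of $\Gamma$ with $r_\alpha m=-m$. It reflects the two spaces in planes $\Pi_\parallel(s)$ and $\Pi_\perp(s)$. In particular, each $k\in\mathcal L$ gives a mirror $x\mapsto k+r_\alpha(x-k)$ whose planes pass through $k_\parallel$ and $k_\perp$. We assume the following.

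- **(a)** Every facet of $W$ lies in a plane $\Pi_\perp(s)$.
- **(b)** For some $\theta>1$, the inflation $(x_\parallel,x_\perp)\mapsto(\theta x_\parallel,\theta^{-1}x_\perp)$ maps $\mathcal L$ onto itself.
- **(c)** For any non-zero $\xi,\zeta\in\mathbb R^d$, some root has $\xi\cdot\alpha_\parallel\ne0$ and $\zeta\cdot\alpha_\perp\ne0$.

We consider only shifts that lie on none of the countably many planes $\Pi_\perp(s)$. These tilings are repetitive and share the same finite patches [18], so $E_0$ does not depend on $w$.

The Hamiltonian $H=H_w$ is real and symmetric, with non-negative hopping elements. A *path* is a sequence of vertices with $H(x_j,x_{j+1})>0$. We require two further properties.

- **(d)** There is a finite set $S\subset\mathcal L$, containing $0$, such that $H_w(x,x+e)$ vanishes for $e\notin S$ and otherwise depends only on $e$ and $(\Lambda_w-x)\cap S$. Moreover, $H_{\gamma w}(\gamma x,\gamma y)=H_w(x,y)$ for all $\gamma\in\Gamma$.
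- **(e)** Any two vertices $x,y$ are joined by a path of at most $C|x-y|$ steps.

After adding a constant, we may assume that $H$ has positive diagonal and non-negative spectrum. Below, $C$ and $c$ denote positive constants that depend only on the model and may change from line to line. For $R\ge2$, constant factors are absorbed into powers of $R$.

**The AKN tiling.** With $\tau=(1+\sqrt5)/2$, the lattice is generated by the six pairs $(p_i,q_i)$, where

$$\begin{aligned}p_{1,2}&=(0,\pm1,\tau),&p_{3,4}&=(\pm\tau,0,1),&p_{5,6}&=(\pm1,\tau,0),\\ q_{1,2}&=(0,\pm\tau,-1),&q_{3,4}&=(\mp1,0,\tau),&q_{5,6}&=(\pm\tau,-1,0).\end{aligned}$$

The window is the triacontahedron $\sum_i[-\frac12,\frac12]\,q_i$, and $\mathcal P$ is the icosahedral group of order 120. Its 15 reflections are conjugate, and one of them changes the sign of the third coordinate in both spaces.

The facets of $W$ are perpendicular to the twofold axes. Those perpendicular to the third axis lie at heights $\pm(1+\tau)$, which are the heights of $\pm(q_3-q_1)$. This gives (a).

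The relations $p_2+\dots+p_6=\sqrt5\,p_1$ and $q_2+\dots+q_6=-\sqrt5\,q_1$, and their images under $\mathcal P$, show that $\mathcal L$ is invariant under scaling by the units $(2+\sqrt5,\,2-\sqrt5)$. Hence (b) holds with $\theta=\tau^6$.

A plane contains at most five of the 15 twofold axes, so $\xi$ and $\zeta$ together rule out at most ten of them. This gives (c). Property (d) is the symmetric local rule, and (e) follows by walking along the edges of the tiles that meet a line segment.

**Labyrinth tilings.** Let $\lambda=1+\sqrt2$, and let $*$ denote the conjugation $\sqrt2\mapsto-\sqrt2$. The window $[-1/\sqrt2,1/\sqrt2]$ selects from $\mathbb Z[\sqrt2]$ an octonacci chain, with short and long intervals of lengths $1$ and $\lambda$. The index of $m+n\sqrt2$, defined as $m$, numbers its vertices consecutively.

Let $\mathcal L$ consist of the pairs $(x,x^*)$ with $x\in\mathbb Z[\sqrt2]^d$ whose $d$ indices all have the same parity, and let $W=[-1/\sqrt2,1/\sqrt2]^d$. Edges change every index by $\pm1$. An edge spanning $j$ short and $d-j$ long intervals has hopping parameter $t_j>0$, and $V_x=0$. For $d=2$ this is the model of [12], where $t_j=v^j$. We do not impose that restriction.

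Take for $\mathcal P$ the signed permutations of the coordinates. The mirrors $x_i\mapsto-x_i\mp\sqrt2$ give (a), and (b) holds with $\theta=\lambda^2$. For (c), use a coordinate axis if $\xi$ and $\zeta$ have a common non-zero coordinate. Otherwise, use the diagonal between an axis on which $\xi$ is non-zero and one on which $\zeta$ is. Properties (d) and (e) are immediate.

## 3 Folding Paths in the Window

We now describe how paths are copied. Let $E=E_0+\varepsilon$ with $0<\varepsilon\le1$, and give a path $\pi=(x_0,\dots,x_k)$ the weight

$$\mathrm{wt}(\pi)=E^{-k}\prod_{j<k}H(x_j,x_{j+1}).$$

Then $E\,G_\varepsilon(x,y)$ is the total weight of all paths from $x$ to $y$.

Let $\rho$ be the largest length in $S$, and put $\delta_0=\max(1,\operatorname{diam}W)$. By (a), we can fix $D\ge\rho$ with the following property. For all $x\in\mathcal L$ and $e\in S$, each facet of $(x+e)_\perp+W$ lies in $\Pi_\perp(s)$ for a mirror $s$ with $\Pi_\parallel(s)$ within distance $D$ of $x$.

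Given $\pi$ and any vertex $x$ of $\Lambda_w$, we construct a path $\hat\pi$ starting at $x$, the *shadow* of $\pi$. We keep track of an element $\gamma\in\Gamma$ and of the shift $w'=\gamma^{-1}w$. Initially, $\gamma$ is the translation taking $x_0$ to $x$. Then $x_0$ belongs to both $\Lambda_w$ and $\Lambda_{w'}$, so $|w'-w|\le\delta_0$. At each vertex $x_j$ in turn, we repeat the following *fold* as long as possible:

> If a mirror $s$ has $\Pi_\parallel(s)$ within distance $D$ of $x_j$, and $\Pi_\perp(s)$ separates $w'$ from $w$, replace $\gamma$ by $\gamma s$, and hence $w'$ by $sw'$.

Ties are broken by a fixed enumeration of the mirrors. Call $\ell=|sw'-w'|$ the length of the fold. For every point $y$ on the same side of $\Pi_\perp(s)$ as $w$,

$$|w'-y|^2-|sw'-y|^2=2\ell\,\operatorname{dist}(y,\Pi_\perp(s)). \tag{6}$$

In particular, each fold brings $w'$ strictly closer to $w$. We show below that the folds at $x_j$ come to an end. Let $\gamma_j$ be the resulting map, and $\gamma_{-1}$ the initial one.

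When the folds at $x_j$ end, $\Lambda_{w'}$ and $\Lambda_w$ agree on $x_j+S$, by the choice of $D$. By (d), $\gamma_jx_j$ and $\gamma_jx_{j+1}$ are then vertices of $\Lambda_w$, joined by the same matrix element as $x_j$ and $x_{j+1}$.

Each fold moves $\gamma x_j$ by at most $2D$. By (e), we can therefore join $\gamma_{j-1}x_j$ to $\gamma_jx_j$ by a path with at most $C$ steps per fold, chosen once and for all for each pair of endpoints. The shadow consists of these connecting paths, alternating with the steps $\gamma_jx_j\to\gamma_jx_{j+1}$.

For fixed $x_0$ and $x$, the map $\pi\mapsto\hat\pi$ is injective. Indeed, $x_0,\dots,x_j$ determine $\gamma_j$ and the connecting path at $x_j$, and the next step of $\hat\pi$ then reveals $x_{j+1}$. Moreover,

$$\mathrm{wt}(\hat\pi)\ge c^{\,\#\text{folds}}\,\mathrm{wt}(\pi). \tag{7}$$

It remains to count the folds. Suppose that $|w'-w|\le\delta\le\delta_0$ at some moment. The *stage* beginning then is completed when $\pi$ first reaches distance $K/\delta$ from its current position, and it includes the folds made there. We claim that, *for suitable constants $K$, $F$ and $0<\kappa<1$, a stage contains at most $F$ folds, and a completed stage ends with $|w'-w|\le(1-\kappa)\delta$.*

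**The number of folds in a stage.** Let $K$ be arbitrary for now. A mirror used during the stage has its physical plane within $K/\delta+2D$ of the starting position, and its internal plane within $\delta$ of $w$.

Apply the inverse inflation $n$ times, where $\delta_0\le\theta^n\delta<\theta\delta_0$. Then translate by a lattice vector, so that the pair formed by the starting position and $w$ lies in a fixed unit cell. Both operations map mirrors to mirrors. Afterwards, all the mirrors in question belong to one finite family that depends only on $K$.

A finite arrangement of planes has finitely many chambers, and planes without a common point cannot all be arbitrarily close to one point. Undoing the scaling, we obtain $\eta=\eta(K)>0$ with two properties, for the internal planes that can be used in the stage.

1. Planes that all pass within $\eta\delta$ of one point have a common point.
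2. Some point $w_0$, with $|w_0-w|\le\delta/\eta$, lies on the same side of every plane as $w$, at distance at least $\eta\delta$ from it.

Equation (6) with $y=w_0$ bounds the total length of the folds by $(1+1/\eta)^2\delta/(2\eta)$.

On the other hand, any $|\mathcal P|$ consecutive folds have total length greater than $\eta\delta$. Otherwise their planes would have a common point, by property 1, and the reflections would generate a group of order at most $|\mathcal P|$. This is impossible, because $w'$ would visit $|\mathcal P|+1$ distinct points of one orbit. Hence the number of folds is bounded by some $F=F(K)$.

**The contraction in a stage.** Choose $\kappa$ with $\sqrt\kappa\le\min(\eta,1/F,1/2)$, and suppose that a completed stage ends with $|w'-w|>(1-\kappa)\delta$. We first show that the total length of its folds is at most $L\delta$, with $L$ independent of $K$.

By (6) with $y=w$, every fold satisfies $\ell\,\operatorname{dist}(w,\Pi_\perp(s))\le\kappa\delta^2$. The folds with $\ell\le\sqrt\kappa\,\delta$, which we call short, have total length at most $\delta$. The planes of the other folds pass within $\sqrt\kappa\,\delta$ of $w$, so they have a common point.

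The chamber containing $w$ that these planes cut out is thus a translate of one of finitely many cones determined by the roots. It therefore contains a point $w_1$ with $|w_1-w|=\delta$ at distance at least $c_1\delta$ from all these planes. The constant $c_1>0$ depends only on the roots.

Throughout the stage, $|w'-w_1|\le2\delta$. A short fold increases $|w'-w_1|^2$ by at most $4\delta\ell$, and by (6) every other fold decreases it by at least $2c_1\delta\ell$. The other folds consequently have total length at most $4\delta/c_1$, and we can take $L=1+4/c_1$.

We need two more constants. By (c) and compactness, there is $c_2>0$ such that, for all $\xi$ and $\zeta$, some root satisfies

$$|\xi\cdot\alpha_\parallel|\ge c_2|\xi|,\qquad|\zeta\cdot\alpha_\perp|\ge c_2|\zeta| .$$

For each root, the set $\{(k_\parallel\cdot\alpha_\parallel,\,k_\perp\cdot\alpha_\perp):k\in\mathcal L\}$ meets every sufficiently large square in $\mathbb R^2$. By (b), it is invariant under $\operatorname{diag}(\theta,\theta^{-1})$. Hence there is $A_0$ such that it meets every rectangle with sides parallel to the axes and area at least $A_0$.

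Now put $K_0=8A_0/c_2^2$ and $J=\lceil8L/c_2\rceil$, and fix $K=J(K_0+\rho\delta_0)$. Cut the stage at the first times when the distance from its starting position reaches successive multiples of $K/(J\delta)$. This gives $J$ consecutive pieces, each with a displacement of at least $K_0/\delta$. During one of them, $w'$ travels a total length of at most $c_2\delta/8$.

Let $\xi$ be the displacement of that piece, and let $\zeta$ be the value of $w'-w$ after the folds at its first vertex. Then $|\zeta|\ge\delta/2$. Choose a root as above, oriented so that $\zeta\cdot\alpha_\perp>0$. Throughout the piece,

$$(w'-w)\cdot\alpha_\perp\ge3c_2\delta/8 .$$

By the choice of $K_0$, there is $k\in\mathcal L$ such that $k_\parallel\cdot\alpha_\parallel$ lies between the initial and final values of $(x_j)_\parallel\cdot\alpha_\parallel$ on the piece, and

$$c_2\delta/8\le(k_\perp-w)\cdot\alpha_\perp\le c_2\delta/4 .$$

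The mirror through $k$ separates $w'$ from $w$ during the whole piece, and some vertex $x_j$ of the piece is within $\rho\le D$ of its physical plane. The folds at $x_j$ could then not have ended. This contradiction proves the claim.

**Summing over the stages.** Let $R\ge2$, and let $\pi$ stay within distance $R+\rho$ of $x_0$. Divide it into successive stages with $\delta_i=(1-\kappa)^i\delta_0$, where $i=0,\dots,I$ and only the last stage may be incomplete.

A completed stage has $K/\delta_i\le2(R+\rho)$. Hence $1/\delta_I\le CR$, and there are at most $C\ln R$ folds.

Up to the end of stage $i$, the path stays within $C/\delta_i$ of $x_0$. Each mirror used in that stage thus moves $x_0$ by at most $C/\delta_i$. The displacement of a point under a product of isometries is at most the sum of its displacements under the factors, so $|\gamma_kx_0-x|\le\sum_iCF/\delta_i\le CR$. Finally, if $|x_k-x_0|\ge R$, then $\delta_I\le C/R$.

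In summary, the shadow ends at $\gamma_kx_k$, and

$$\mathrm{wt}(\hat\pi)\ge R^{-C}\,\mathrm{wt}(\pi),\qquad|\gamma_kx_k-x|\le CR, \tag{8}$$

$$|\gamma_kw-w|\le C/R\quad\text{if }|x_k-x_0|\ge R. \tag{9}$$

The constants do not depend on $\varepsilon$ or on the number of steps of $\pi$.

## 4 Power-Law Bounds at the Band Edge

We now derive (2) and (3), using two elementary inequalities for positive functions $\varphi$ with $H\varphi\le E\varphi$.

For the first, iterate $\varphi\ge E^{-1}H\varphi$ along paths from $x$, stopping at the first visit to $y$. These paths have total weight $G_\varepsilon(x,y)/G_\varepsilon(y,y)$, and $G_\varepsilon(y,y)\le1/\varepsilon$. Hence

$$\varphi(x)\ge\varepsilon\,G_\varepsilon(x,y)\,\varphi(y),\qquad G_\varepsilon(x,z)\ge\varepsilon\,G_\varepsilon(x,y)\,G_\varepsilon(y,z), \tag{10}$$

where the second statement is the case $\varphi=G_\varepsilon(\cdot,z)$.

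For the second, let $f$ be real and finitely supported. Expanding the square shows that

$$\langle f,(E-H)f\rangle\ge\frac12\sum_{x,y}H(x,y)\varphi(x)\varphi(y)\left(\frac{f(x)}{\varphi(x)}-\frac{f(y)}{\varphi(y)}\right)^2 .$$

Suppose that every vertex is joined to a zero of $f$ by a path of at most $n$ steps, along which $\varphi$ varies by at most a factor $A$. Apply the Cauchy-Schwarz inequality to $f/\varphi$ along each of these paths. Since an edge lies on at most $Cn^d$ of them,

$$\|f\|^2\le CA^2n^{d+1}\,\langle f,(E-H)f\rangle . \tag{11}$$

This also holds for $E=E_0$.

**Some paths travel far.** Put $u(x)=\sum_yG_\varepsilon(x,y)$. This function is bounded, because $G_\varepsilon$ decays exponentially for $\varepsilon>0$, and it satisfies $Hu=Eu-1$. Its supremum $U$ obeys $U\ge\|G_\varepsilon\|=1/\varepsilon$, by the Schur test.

Choose $x_0$ with $u(x_0)\ge3U/4$, and let $B$ be the set of vertices at distance less than $R$ from $x_0$. Splitting paths at their first exit from $B$ gives

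$$u(x_0)=u_B+\sum_{z\notin B}q(z)\,u(z). \tag{12}$$

Here $u_B=\sum_yG_B(x_0,y)$, where $G_B$ is the resolvent of the restriction of $H$ to $B$. The number $q(z)$ is the total weight of the paths from $x_0$ that stay in $B$ until their last step, which ends at $z$.

Suppose that $u_B\ge U/2$. Taking the shadows of all paths inside $B$, and using injectivity and (8), we find $u(x)\ge R^{-C}U$ at *every* vertex $x$. We can therefore apply (11) to functions supported in $B$, with $\varphi=u$, $A=R^C$ and $n\le CR$. This gives $\|G_B\|\le R^C$, and so

$$u_B\le|B|^{1/2}\|G_B\|\le R^{C_1},$$

with $C_1$ independent of $\varepsilon$. It follows that $1/\varepsilon\le2R^{C_1}$.

From now on, fix $\varepsilon=R^{-C_1-2}$, which violates this inequality. Then $u_B<U/2$, and (12) gives $\sum_zq(z)\ge1/4$. In particular, some vertex $z$ has $q(z)\ge R^{-C}$.

**Their shadows end in a sparse set.** Start the shadows of the paths counted by $q(z)$ at an arbitrary vertex $x$. Each ends at a point $\gamma z$ within distance $CR$ of $x$. If $g$ is the linear part of $\gamma$, then

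$$(\gamma z)_\perp=\gamma w+g(z_\perp-w).$$

By (9), this lies within $C/R$ of one of the points $w+g(z_\perp-w)$ with $g\in\mathcal P$. Let $O$ be the set of all vertices whose internal components have this property. It does not depend on $x$.

A physical ball of radius $CR$ contains only a bounded number of points of $O$. Indeed, by (b), the product of such a ball with an internal ball of radius $C/R$ is equivalent to a set of bounded diameter. Together with (8) and injectivity, this shows that every vertex $x$ has a partner $p(x)\in O$ with

$$|p(x)-x|\le CR,\qquad G_\varepsilon(x,p(x))\ge R^{-C}. \tag{13}$$

**Any two vertices are connected.** Let $|x-y|\le R$, and take a path $x=y_0,y_1,\dots,y_n=y$ with $n\le CR$. We have $G_\varepsilon(y_i,\cdot)\ge c\,G_\varepsilon(y_{i+1},\cdot)$, so (10), (13) and the symmetry of $G_\varepsilon$ give

$$G_\varepsilon\big(p(y_i),p(y_{i+1})\big)\ge R^{-C}.$$

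The sequence $p(y_0),\dots,p(y_n)$ may be long. However, all its terms are points of $O$ within distance $CR$ of $x$, so it takes only a bounded number of values. Erasing its loops leaves a chain of bounded length from $p(x)$ to $p(y)$, each link of which obeys the last inequality.

Applying (10) a bounded number of times, and (13) at both ends, we obtain $G_\varepsilon(x,y)\ge R^{-C}$. Since $G_\varepsilon(x,y)$ increases as $\varepsilon$ decreases, (2) follows for sufficiently large $b$.

Inserting (2) into (10), with $\varphi=\psi$, gives (3). Ground states do exist. The positive top eigenvectors of growing connected patches, normalised at a fixed vertex, have bounded ratios at neighbouring vertices. Their eigenvalues tend to $E_0$, so a subsequence converges to a ground state.

In summary, ground states neither decay nor grow faster than a power of the distance. The bound is uniform over all vertices and all tilings of the family.

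## 5 Density of States and Quantum Diffusion

We next turn to (4) and (5). The IDOS is the limiting fraction of eigenvalues of large patches below a given energy. Equivalently, it is the distribution function of the vertex average of the local spectral measures $\mu_x$ [19].

Choose a set $Z$ of vertices, with density at most $CR^{-d}$, that comes within distance $CR$ of every vertex. Take a ground state for $\varphi$ in (11). By (3),

$$\langle f,(E_0-H)f\rangle\ge R^{-C}\|f\|^2$$

for every finitely supported $f$ that vanishes on $Z$. By the min-max principle, a patch has no more eigenvalues above $E_0-R^{-C}$ than it has points of $Z$. This proves the upper bound in (4).

For the lower bound, apply the Cauchy-Schwarz inequality to $E_0^n\psi(x)=\sum_yH^n(x,y)\psi(y)$. Only vertices within distance $\rho n$ of $x$ contribute, so (3) gives $H^{2n}(x,x)\ge n^{-C}E_0^{2n}$ for $n\ge2$. As the spectrum is non-negative,

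$$n^{-C}\le\mu_x\big((E_0-\varepsilon,E_0]\big)+(1-\varepsilon/E_0)^{2n}.$$

Taking $n=\lceil\varepsilon^{-2}\rceil$ gives the lower bound in (4), even for each individual $\mu_x$.

For the dynamics, we follow the principle that a power-law estimate at a single energy forces spreading [3]. Given a large $T$, put $R=(T/2)^{1/(3b)}$ and $\varepsilon=R^{-b}$, so that $1/T=\varepsilon^3/2$. Moving the energy from $E=E_0+\varepsilon$ to $E+i/T$ changes the resolvent by at most $1/(T\varepsilon^2)=\varepsilon/2$ in norm. For $|x-y|\le R$, (2) therefore yields

$$\frac\varepsilon2\le\big|\langle y|(E+i/T-H)^{-1}|x\rangle\big|\le\int_0^\infty e^{-t/T}\,|\langle y|e^{-itH}|x\rangle|\,dt\le T\,P_T(x,y)^{1/2}.$$

Hence $P_T(x,y)\ge\varepsilon^2/(4T^2)\ge T^{-3}$. This is (5), for any $a<1/(3b)$. Summing over $y$, we get

$$\sum_y|x-y|^p\,P_T(x,y)\ge c_p\,T^{a(p+d)-3}.$$

All sufficiently high moments of the position thus grow like a power of time, from every initial vertex. In particular, the AKN model is not dynamically localised.

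## 6 Critical Ground States on the Labyrinth

It remains to show that labyrinth ground states are not extended when $t_0,\dots,t_d$ is strictly monotone. We label the vertices by their indices $k=(k_1,\dots,k_d)$, and suppose that a ground state lies between two positive constants.

Translating the tiling moves $w$ through a dense set. We may thus let $w_1$ tend to $1/\sqrt2$ from below, and pass to a subsequence along which both the Hamiltonians and the translated ground states converge. The limit has a ground state $\psi$ with the same bounds. It is repetitive, because all its patches occur in the original tiling.

In this limit, the first chain consists of the points with $0\le x^*<\sqrt2$. Apart from the vertex $0$, it is symmetric under $x\mapsto-x-\sqrt2$, and the two intervals adjacent to $0$ are one long and one short. The Hamiltonian is therefore invariant under

$$k\mapsto\bar k=(-k_1,k_2,\dots,k_d),$$

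except on the edges that meet the plane $k_1=0$. By monotonicity, all these edges are stronger on one side than their mirror images on the other. Reversing the axis if necessary, let the stronger side be $k_1>0$.

Consider the Markov chain

$$Q(k,k')=\frac{H(k,k')\,\psi(k')}{E_0\,\psi(k)} .$$

It lives on a periodic graph, has positive holding probabilities, and is reversible. Its conductances $H(k,k')\psi(k)\psi(k')$ lie between two positive constants. Delmotte's theorem [20] therefore provides two facts. The $n$-step probability of reaching any given vertex within distance $c\sqrt n$ is at least $cn^{-d/2}$. Also, a function that is harmonic and bounded by one in a ball of radius $R$ oscillates by at most $C(r/R)^c$ on the concentric ball of radius $r$.

By the first fact, the chain reaches the half-space $k_1\le0$ with probability at least $c$ from any starting point. By Lévy's zero-one law, it does so almost surely.

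For $k_1\ge0$, put $\chi(k)=1-\psi(\bar k)/\psi(k)$. This function is bounded and vanishes for $k_1=0$. Subtracting the eigenvalue equations at $k$ and $\bar k$ gives $\chi=Q\chi+\sigma$ for $k_1\ge1$, where

$$\sigma(k)=\frac1{E_0\,\psi(k)}\sum_{k':\,k'_1=0}\big[H(k,k')-H(\bar k,k')\big]\,\psi(k').$$

Thus $\sigma\ge c$ on the layer $k_1=1$, and $\sigma=0$ for $k_1>1$. It follows that $\chi(k)$ is the expected sum of $\sigma$ along the chain before it reaches $k_1=0$. The chain must visit the layer $k_1=1$ first, so $\chi\ge c$ for all $k_1\ge1$. Consequently,

$$\sup_{k_1<0}\psi\le(1-c)\,\sup\psi . \tag{14}$$

Now choose vertices $k,k'$ with $\psi(k)/\psi(k')$ close to $\sup\psi/\inf\psi$. By repetitivity, an arbitrarily large patch around them has a translate, by some vector $m$, inside the half-space $k_1<0$. The bounded function $\psi(\cdot+m)/\psi$ is $Q$-harmonic inside this patch.

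By the second fact, $\psi(k+m)/\psi(k'+m)$ is then also close to $\sup\psi/\inf\psi$. This forces $\psi(k+m)$ to be arbitrarily close to $\sup\psi$, which contradicts (14).

In conclusion, the ground states of these labyrinths are not extended, and by (3) they are not exponentially localised. They are critical in every dimension, whether or not the hopping parameters factorise.

## 7 Concluding Remarks

The exact states of [7, 8] fluctuate like powers of the distance, but they belong to planar Hamiltonians designed for the purpose. We have shown that two-sided power-law bounds hold for every ground state of every symmetric local Hamiltonian with non-negative hopping on the icosahedral AKN tiling. This includes the plain hopping model that [12] could only examine numerically. The same estimate gives power-law bounds on the IDOS at the band edge and on the spreading of wave packets. For non-separable labyrinths with monotone hopping parameters, it is complemented by a proof that the ground states are not extended.

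Several questions remain open. The argument uses positivity, so it says nothing about eigenstates in the interior of the spectrum. The exponents are not explicit, and (5) need not be strong enough to control the mean square displacement. We have not proved multifractality or the Kalugin-Katz form.

Nor have we decided whether the ground state of the plain AKN model is extended. No general argument can rule this out for the whole class considered here, since choosing $V_x$ as minus the coordination number makes the constant function a ground state. Settling the plain model will require information specific to its hopping parameters, of the kind that monotonicity supplies for the labyrinth.

## References

1. B. Iochum and D. Testard, J. Stat. Phys. **65** (1991) 715.
2. D. Damanik, R. Killip and D. Lenz, Commun. Math. Phys. **212** (2000) 191.
3. D. Damanik and S. Tcheremchantsev, Commun. Math. Phys. **236** (2003) 513.
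4. C. Sire, Europhys. Lett. **10** (1989) 483.
5. H. Q. Yuan, U. Grimm, P. Repetowicz and M. Schreiber, Phys. Rev. B **62** (2000) 15569.
6. Y. Takahashi, *Quantum and spectral properties of the Labyrinth model*, arXiv:1601.01284.
7. B. Sutherland, Phys. Rev. B **34** (1986) 3904.
8. P. Repetowicz, U. Grimm and M. Schreiber, Phys. Rev. B **58** (1998) 13482.
9. P. Kalugin and A. Katz, J. Phys. A **47** (2014) 315206.
10. N. Macé, A. Jagannathan, P. Kalugin, R. Mosseri and F. Piéchon, Phys. Rev. B **96** (2017) 045138.
11. Y. Yamamoto and N. Takemori, *Generalized Bloch-like ground states in distinct electron-site configurations derived from the same quasiperiodic structure*, arXiv:2607.23180.
12. U. Grimm and M. Schreiber, *Energy spectra and eigenstates of quasiperiodic tight-binding Hamiltonians*, arXiv:cond-mat/0212140.
13. P. Kramer and R. Neri, Acta Cryst. A **40** (1984) 580.
14. T. Rieth and M. Schreiber, J. Phys.: Condens. Matter **10** (1998) 783.
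15. K. Burdzy and Z.-Q. Chen, Probab. Theory Relat. Fields **123** (2002) 553.
16. T. S. Motzkin and I. J. Schoenberg, Canad. J. Math. **6** (1954) 393.
17. M. T. Barlow and R. F. Bass, Canad. J. Math. **51** (1999) 673.
18. M. Baake and U. Grimm, *Aperiodic Order*, Vol. 1, Cambridge University Press (2013).
19. D. Lenz and P. Stollmann, J. Anal. Math. **97** (2005) 1.
20. T. Delmotte, Rev. Mat. Iberoamericana **15** (1999) 181.
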